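\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{situation}[subsection]{Situation}
\newtheorem{remark}[subsection]{Remark}

\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
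\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Plog}{P^{\log}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Uniform bounds for the cohomology of prismatic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,I)$ be a bounded prism, and let $X$ be a smooth projective formal scheme over $A/I$ of relative dimension $n\geqslant1$ and degree $e$. By a theorem of Tian, the cohomology of a prismatic crystal of rank $r$ on $X$ is a perfect complex of $A$-modules. We bound the size of this complex. At a prime of $A$ containing none of the ideals $\phi^j(I)$, $j\geqslant0$, its $i$-th Betti number is at most $r\,e^{1+\min(i,2n-i)}$. At every other prime, no bound in terms of $X$ and $r$ exists. The main step is a weak Lefschetz theorem for prismatic crystals without Frobenius structure. We also obtain bounds for non-projective $X$: if $A$ is a domain and $X$ is proper and smooth, the ranks of the cohomology groups are bounded linearly in $r$.
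\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The prismatic site of Bhatt and Scholze \cite{BS} comes with a natural class of coefficients, the prismatic crystals. Let $(A,I)$ be a bounded prism and $X$ a proper smooth formal scheme of relative dimension $n$ over $A/I$. Tian \cite{Ti} proved that, for a crystal $\cF$ which is locally free of finite rank, the complex $R\Gamma((X/A)_\prism,\cF)$ is perfect of tor-amplitude $[0,2n]$ and commutes with base change. Later work has supplied perfect complexes as coefficients \cite{BL2,GR}, Poincar\'e duality \cite{Ta,GR}, bounds for Frobenius heights \cite{GL} and a six-functor formalism \cite{Ki}.

These results do not say how large the perfect complex is. A local system of rank $r$ on a compact manifold has Betti numbers at most $r$ times the number of cells in a triangulation. In this article we determine to what extent the same holds for prismatic crystals. For a prime $\fp$ of $A$, put
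\[
h^i(X,\cF,\fp)=\dim_{\kappa(\fp)}H^i\big(R\Gamma((X/A)_\prism,\cF)\otimes^L_A\kappa(\fp)\big).
\]
This is the rank of the $i$-th term of a minimal free complex representing the cohomology near $\fp$. We call $\fp$ \emph{resonant} if it contains $\phi^j(I)$ for some $j\geqslant0$.

Our main result is Theorem~\ref{T:main}. Suppose that $X\subset\PP^N$ is projective of degree $e$. If $\fp$ is not resonant, then every crystal $\cF$ of rank $r$ satisfies
\[
h^i(X,\cF,\fp)\leqslant r\,e^{1+\min(i,\,2n-i)}.
\]
The bound depends neither on $p$, nor on $A$, nor on $N$. If $\fp$ is resonant and $n\geqslant 1$, then each of $h^0,\dots,h^{2n}$ is unbounded on crystals of rank $N+1$. So the range of primes is exact. The exponent of $e$ cannot be lowered, and in the middle degree the constant is asymptotically optimal. A finer form of the bound (Proposition~\ref{P:flag}) is attained on curves and on projective spaces.

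The bound is deduced from a weak Lefschetz theorem (Theorem~\ref{T:Lefschetz}), valid for every crystal, every smooth ample divisor $D$ and every non-resonant prime, including those of residue characteristic $p$. To prove it, we identify the cohomology of $X$ relative to $D$ with the logarithmic cohomology of $\cF(-D)$. For $m\gg0$ the logarithmic cohomology of $\cF(-mD)$ vanishes in degrees $<n$, by Serre's theorem applied modulo $(p,I)$. The passage from $m$ to $m+1$ is controlled by a residue, which is invertible away from $I\phi(I)\cdots\phi^{v_p(m)}(I)$. This is how the resonant primes appear.

We also obtain linear bounds when $X$ is not projective (Theorem~\ref{T:proper} and Corollary~\ref{C:proper}). If $A$ is a domain, they hold at its generic point for every proper smooth $X$. If $A$ is noetherian and the closed fibres of $X$ are projective, they hold at every non-resonant prime not containing $p$, even if $X$ is not algebraizable. We do not know whether they hold at all non-resonant primes for every proper smooth $X$.

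Section~1 collects some facts on the prime ideals of a prism. In Section~2 we state the main theorems and derive the bounds from the Lefschetz theorem. Section~3 describes crystals locally along a smooth divisor. In Section~4 we compute the residue and prove the Lefschetz theorem. Section~5 treats resonant primes and non-projective formal schemes.

A linear bound is classical whenever the fibre at $\fp$ is the cohomology of a flat bundle or of a local system on a variety of characteristic zero. We know of no earlier bound for general crystals and primes, but several ideas in the proof are borrowed. Changing the order of vanishing along a divisor when the residue is invertible is a technique of Deligne, used for vanishing theorems by Esnault and Viehweg \cite{EV}. Berthelot \cite{Be} used Serre vanishing to prove a weak Lefschetz theorem in crystalline cohomology. Bounding Betti numbers by a Lefschetz theorem and Euler characteristics is the method of Katz \cite{Ka}. The site of Section~3 is a simple variant of Koshikawa's logarithmic prismatic site \cite{Ko}. The group of Section~4 and the divisors $I\phi(I)\cdots\phi^v(I)$ occur in the work of Drinfeld \cite{Dr} and of Bhatt and Lurie \cite{BL1}.

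\subsection{Notation}
Throughout, $(A,I)$ is a bounded prism with Frobenius $\phi$. We put $J=(p,I)$, and $\overline B=B/IB$ for an $A$-algebra $B$. The words \emph{complete} and \emph{completely flat} refer to $J$. Every maximal ideal $\fm$ of $A$ contains $J$. For a formal scheme $X$ over $\overline A$, we write $X_\fm$ for its fibre over $\kappa(\fm)$. Relative dimensions are always pure.

For a perfect complex $K$ over $A$, put $h^i(K,\fp)=\dim H^i(K\otimes^L_A\kappa(\fp))$. If $\fp\subset\fq$, then $h^i(K,\fp)\leqslant h^i(K,\fq)$, and the alternating sums at $\fp$ and $\fq$ agree. For a proper smooth scheme $Y$ of dimension $n$ over a field, put $\chi(Y)=\deg c_n(T_Y)$. References to \cite{Ti} follow the arXiv numbering, in which the introduction is Section~0.

\section{Preliminaries on the spectrum of a prism}

\begin{definition}
A prime ideal $\fp\subset A$ is \emph{resonant} if $\phi^j(I)\subset\fp$ for some integer $j\geqslant0$.
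\end{definition}

For a map of prisms $A\to A'$, a prime of $A'$ is resonant if and only if its preimage in $A$ is.

\begin{example}\label{E:q}
A prime containing $p$ is resonant exactly when it contains $I$. If $I=(p)$, the resonant primes are those containing $p$. Let $A_q=\ZZ_p[[q-1]]$ be the $q$-de Rham prism, with $\delta(q)=0$ and ideal generated by $[p]_q$, where $[m]_q=(q^m-1)/(q-1)$. Its resonant primes are the maximal ideal and the primes at which $q$ becomes a nontrivial root of unity of $p$-power order.
\end{example}

By a \emph{cover} of $A$ we mean a completely faithfully flat map of bounded prisms $A\to A'$. As $A$ need not be noetherian, the following lemma requires an argument.

\begin{lemma}\label{L:surjective}
For a cover $A\to A'$, the map $\Spec(A')\to\Spec(A)$ is surjective.
\end{lemma}

\begin{proof}
It suffices to show that an element $g\in A$ whose image lies in $\fp A'$ belongs to $\fp$. There is a finitely generated ideal $\fa=(a_1,\dots,a_s)\subset\fp$ with $g\in\fa A'$. Since $A/J^k\to A'/J^kA'$ is faithfully flat, there are $g_k\in\fa$ with $g-g_k\in J^k$ for all $k\geqslant0$. Put $y_k=g_{k+1}-g_k\in\fa\cap J^k$. Then
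\[
gy_k=(g-g_k)y_k+g_ky_k\in J^k\fa,
\]
so $gy_k=\sum_ic_{k,i}a_i$ with $c_{k,i}\in J^k$. The ring $A$ is $J$-adically complete and separated \cite[Lemma 3.7]{BS}. Hence $g^2=gg_0+\sum_i(\sum_kc_{k,i})a_i\in\fa$, and $g\in\fp$.
\end{proof}

\subsection{Some base changes}\label{S:covers}
We use three standard constructions.
\begin{enumerate}
\item A faithfully flat \'etale $A/J$-algebra lifts to a cover of $A$ \cite[Lemmas 2.18 and 3.7]{BS}.
\item There is a cover of $A$ which receives a map of prisms from $A_q$. Indeed, the coproduct of a bounded prism $A$ with a nonzero transversal prism is a cover of $A$ \cite[\S2.4]{BL1}.
\item If $k$ is a perfect field, a ring map $A/J\to k$ lifts to a map of prisms $(A,I)\to(W(k),(p))$, because $W$ is right adjoint to the forgetful functor from $\delta$-rings to rings.
\end{enumerate}
The next variant of (3) is needed only in Section~5.

\begin{lemma}\label{L:Witt}
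Let $V$ be a complete valuation ring of rank one and mixed characteristic $(0,p)$. Let $x\colon A\to V$ be a ring map which sends $I$ into the maximal ideal and whose kernel is not resonant. Then the $\delta$-map $A\to W(V)$ lifting $x$ is a map of bounded prisms. The ring $W(V)/IW(V)$ is local with the same residue field as $V$, and its maximal ideal consists of nilpotent elements.
\end{lemma}

\begin{proof}
The ring $W(V)$ is local, so $IW(V)$ has a generator $d$. The $j$-th ghost component $d_j$ of $d$ generates $x(\phi^j(I))V$, so it is nonzero and not a unit. Hence $d$ is a nonzero divisor. Each $W_j(V)$ is a successive extension of copies of $V$ on which $d$ acts by $d_0,\dots,d_{j-1}$. Therefore $W(V)=\varprojlim W_j(V)$ is derived $(p,d)$-complete, and $W_j(V)/d$ is killed by a power of $p$. The relation $p\in(d,\phi(d))$ is inherited from $A$. Thus $(W(V),(d))$ is a prism.

Write $d=[d_0]+\Ver(u)$, where $\Ver$ is the Verschiebung. As $d$ is distinguished, $u$ is a unit. By Dwork's lemma, $(p^{2p^i-1})_{i\geqslant0}$ is the ghost vector of an element of $W(\ZZ_p)$, so $[p^2]$ is $p$ times a non-unit. Choose $j\geqslant1$ with $d_0^{p^j}\in p^2V$. Then
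\[
\phi^j(d)=[d_0^{p^j}]+p\,\phi^{j-1}(u)
\]
is $p$ times a unit. The identity $d\Ver^j(y)=\Ver^j(\phi^j(d)y)$ gives $p\Ver^jW(V)\subset(d)$. It follows that $p$ is nilpotent in $W(V)/d$, and in particular the prism is bounded. Finally $\Ver(y)^2=p\Ver(y^2)$, so the kernel of $W(V)/d\to V/d_0$ consists of nilpotent elements. So does the maximal ideal of $V/d_0$.
\end{proof}

\section{Prismatic Crystals and Boundedness Theorems}

In this section $X$ is a proper smooth $p$-adic formal scheme of relative dimension $n$ over $\overline A$.

\subsection{Betti numbers}\label{S:Betti}
A \emph{crystal} on $X$ means an $\cO_\prism$-crystal on $(X/A)_\prism$ which is locally free of constant finite rank. We abbreviate $R\Gamma((X/A)_\prism,\cF)$ to $R\Gamma(X,\cF)$, and we denote pullbacks of $\cF$ again by $\cF$.

By \cite[Theorem 2.9]{Ti}, the complex $R\Gamma(X,\cF)$ is perfect of tor-amplitude $[0,2n]$. It commutes with base change along every map of bounded prisms: this holds modulo $I$ by \cite[Theorem 2.8(2)]{Ti}, and derived Nakayama applies. We put
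\[
h^i(X,\cF,\fp)=h^i(R\Gamma(X,\cF),\fp).
\]
By Lemma~\ref{L:surjective}, statements about these numbers may be proved after passing to a cover of $A$.

The next two lemmas are consequences of known results.

\begin{lemma}\label{L:duality}
For every prime $\fp$ we have $h^i(X,\cF,\fp)=h^{2n-i}(X,\cF^\vee,\fp)$. If $X$ has geometrically connected fibres and a section, then $H^{2n}(X,\cO_\prism)$ is an invertible $A$-module, and the cup product
\[
R\Gamma(X,\cF)\otimes^L_AR\Gamma(X,\cF^\vee)\to H^{2n}(X,\cO_\prism)[-2n]
\]
is a perfect pairing.
\end{lemma}

\begin{proof}
\'Etale locally on $A/J$, the formal scheme $X$ is a disjoint union of pieces with geometrically connected fibres and a section. So it suffices to prove the second assertion.

The section gives $R\Gamma(X,\cO_\prism)=A\oplus K$. By the Hodge--Tate comparison \cite[Theorem 4.11]{BS} and connectedness, $K$ has tor-amplitude in $[1,2n]$. Tang's duality theorem \cite[\S6]{Ta} gives
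\[
R\Gamma(X,\cO_\prism)\cong R\Gamma(X,\cO_\prism)^\vee\{-n\}[-2n],
\]
where $\{-n\}$ is a twist by an invertible module. Hence $H^{2n}(X,\cO_\prism)$ is invertible. Its reduction modulo $I$ is $H^n(X,\Omega^n_X)\{-n\}$, on which the Serre trace is an isomorphism. Thus the pairing is perfect modulo $I$ by Tian's duality for reduced crystals \cite[Theorem 5.3(2)]{Ti}. We conclude by derived Nakayama.
\end{proof}

\begin{lemma}\label{L:Euler}
Let $\fm$ be a maximal ideal containing $\fp$. Then $\sum_i(-1)^ih^i(X,\cF,\fp)=\rk(\cF)\,\chi(X_\fm)$.
\end{lemma}

\begin{proof}
We may take $\fp=\fm$. By \ref{S:covers}(3) we may then assume $(A,I)=(W(k),(p))$ with $k$ algebraically closed. In this case $\cF$ corresponds to a locally free crystal of the same rank on the crystalline site of $X$, with the same cohomology up to a Frobenius twist of $W(k)$ \cite[\S6]{GR}; see also \cite{Og}. Modulo $p$, this is the de Rham cohomology of a vector bundle $E$ with integrable connection. By Hirzebruch--Riemann--Roch, its Euler characteristic is
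\[
\sum_i(-1)^i\chi(X,E\otimes\Omega^i_X)=\deg\big(\mathrm{ch}(E)\,c_n(T_X)\big)=\rk(\cF)\,\chi(X).\qedhere
\]
\end{proof}

We come to the main results. A \emph{smooth divisor} in $X$ is a closed formal subscheme which is smooth of relative dimension $n-1$ over $\overline A$. We call it \emph{ample} if it is ample on every fibre.

\begin{theorem}\label{T:Lefschetz}
Let $n\geqslant1$, let $D\subset X$ be a smooth ample divisor, and let $\cF$ be a crystal on $X$. If $\fp$ is not resonant, the restriction map
\[
H^i\big(R\Gamma(X,\cF)\otimes^L_A\kappa(\fp)\big)\to H^i\big(R\Gamma(D,\cF)\otimes^L_A\kappa(\fp)\big)
\]
is bijective for $i<n-1$ and injective for $i=n-1$.
\end{theorem}

\begin{theorem}\label{T:main}
Suppose that $X$ is a closed formal subscheme of $\PP^N_{\overline A}$ whose fibres have degree $e\geqslant1$.
\begin{enumerate}
\item Let $\cF$ be a crystal of rank $r$. If $\fp$ is not resonant, then
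\[
h^i(X,\cF,\fp)\leqslant r\,e^{1+\min(i,\,2n-i)}\qquad(0\leqslant i\leqslant 2n).
\]
Moreover, there is an integer $M$, depending on $\cF$, such that outside $V(I\phi(I)\cdots\phi^M(I))$ the complex $R\Gamma(X,\cF)$ is Zariski locally represented by free modules in degrees $[0,2n]$ whose ranks satisfy these bounds.
\item If $\fp$ is resonant and $n\geqslant1$, then for each $0\leqslant i\leqslant 2n$ the number $h^i(X,\cF,\fp)$ is unbounded as $\cF$ runs through the crystals of rank $N+1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T:Lefschetz} is proved in \ref{S:end}, and Theorem~\ref{T:main}(2) in \ref{S:resonant}. In the rest of this section we deduce Theorem~\ref{T:main}(1) from Theorem~\ref{T:Lefschetz}, starting with a more precise bound.

\begin{proposition}\label{P:flag}
Let $X=X_n\supset X_{n-1}\supset\dots\supset X_0$ be a chain in which $X_{j-1}$ is a smooth ample divisor in $X_j$. Let $\fp$ be a non-resonant prime and $\fm\supset\fp$ a maximal ideal. Put $\chi_j=\chi(X_{j,\fm})$, with $\chi_j=0$ for $j<0$, and
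\[
\gamma_i=\sum_{j=0}^i(-1)^j(\chi_j-\chi_{j-1}).
\]
Then every crystal $\cF$ of rank $r$ on $X$ satisfies $h^i(X,\cF,\fp)\leqslant r\,\gamma_{\min(i,2n-i)}$ for $0\leqslant i\leqslant 2n$.
\end{proposition}

\begin{proof}
We omit $\fp$ from the notation and use induction on $n$. The case $n=0$ is Lemma~\ref{L:Euler}. Let $n\geqslant1$ and $D=X_{n-1}$. For $i<n$, Theorem~\ref{T:Lefschetz} gives $h^i(X,\cF)\leqslant h^i(D,\cF)\leqslant r\gamma_i$. The case $i>n$ follows by Lemma~\ref{L:duality}.

For $i=n$, put $\beta=h^{n-1}(D,\cF)=h^{n-1}(D,\cF^\vee)$. Apply Lemma~\ref{L:Euler} to $X$ and to $D$, and rewrite the terms above the middle degrees by duality. By Theorem~\ref{T:Lefschetz} for $\cF$ and $\cF^\vee$, the terms of degree at most $n-2$ cancel in the difference. What remains is
\[
(-1)^nr(\chi_n-\chi_{n-1})=h^n(X,\cF)-h^{n-1}(X,\cF)-h^{n-1}(X,\cF^\vee)+\beta.
\]
Each of the two subtracted terms is at most $\beta$. Hence
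\[
h^n(X,\cF)\leqslant(-1)^nr(\chi_n-\chi_{n-1})+\beta\leqslant r\gamma_n.\qedhere
\]
\end{proof}

The following estimate for the class of a projective variety is classical. We include a proof that works in every characteristic.

\begin{lemma}\label{L:class}
Let $Y\subset\PP^N$ be a smooth closed subscheme of pure dimension $j$ and degree $e$ over an algebraically closed field. Let $\cP$ be the bundle of first principal parts of $\cO_Y(1)$. Then $\mu(Y):=\deg c_j(\cP)$ is at most $e(e-1)^j$, where $0^0=1$.
\end{lemma}

\begin{proof}
We may assume that $j\geqslant1$ and that $Y$ is irreducible and spans $\PP^N$. If $Y=\PP^N$, then $\cP$ is trivial. So let $N>j$.

The bundle $\cP$ has rank $j+1$ and is generated by the linear forms. For general forms $\ell_0,\ell_1$, the scheme $Z$ on which they are dependent in $\cP$ is finite of length $\mu(Y)$ \cite[\S\S14.3--14.4]{Fu}. We may assume that $Z$ is not empty. By Bertini's theorem the axis $L=\{\ell_0=\ell_1=0\}$ is transversal to $Y$, so $Z\cap L=\emptyset$.

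For $z\in Z$, consider the points of $L$ which lie on a secant of $Y$ through $z$ or on a tangent line at $z$. These lines lie in the hyperplane spanned by $L$ and $z$, which does not contain $Y$. So these points form a set of dimension at most $j-1$, and this set contains $Y\cap L$. General linear forms $\ell_2,\dots,\ell_{j+1}$ have no common zero on any of these sets. The map
\[
\pi=(\ell_0:\dots:\ell_{j+1})\colon Y\to\PP^{j+1}
\]
is then a finite morphism, and a closed immersion over a neighbourhood of $\pi(Z)$. Its image is a hypersurface $f=0$ of degree $e$.

Near $Z$, the bundle $\cP$ is the quotient of the free module on $\ell_0,\dots,\ell_{j+1}$ by the line spanned by $\sum_i(\partial_if)\ell_i$. Thus $Z$ is a union of isolated components of the scheme $f=\partial_2f=\dots=\partial_{j+1}f=0$. B\'ezout's inequality \cite[\S12.3]{Fu} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
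By Bertini's theorem, the $n$-tuples of hyperplanes which successively cut $X$ transversally form a smooth surjective scheme over $A/J$. It has a section after an \'etale cover. Lifting the cover and the hyperplanes, we may assume that there is a chain of linear sections $X_j$ as in Proposition~\ref{P:flag}.

Put $\mu_j=\mu(X_{j,\fm})$ and let $h$ be the hyperplane class. The bundle $\cP$ is an extension of $\cO(1)$ by $\Omega^1(1)$. Together with the adjunction formula, this gives
\[
\mu_j=(-1)^j\deg\frac{c(T_{X_{j,\fm}})}{(1+h)^2}=(-1)^j(\chi_j-2\chi_{j-1}+\chi_{j-2})=\gamma_j-\gamma_{j-2},
\]
where $\gamma_j=0$ for $j<0$. By Lemma~\ref{L:class},
\[
\gamma_i=\mu_i+\mu_{i-2}+\cdots\leqslant e\sum_{j=0}^i(e-1)^j\leqslant e^{i+1}.
\]
This proves the inequalities.

Return to the original prism $A$. The set of primes at which one of the inequalities fails is closed, and it is covered by the constructible sets $V(\phi^j(I))$. By compactness of the constructible topology, finitely many of them suffice. Near any other prime, a minimal free complex has the required ranks.
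\end{proof}

\begin{remark}[Sharpness]
Let $\fp$ be non-resonant.

(1) For a geometrically connected curve of genus $g$, take for $X_0$ a section, which exists after a cover. Proposition~\ref{P:flag} gives the bounds $(r,2gr,r)$. For $\PP^n$ it gives $(r,0,r,\dots,0,r)$. In both cases $\cO_\prism^{\oplus r}$ attains them.

(2) Let $Y\subset\PP^{i+1}$ be a smooth hypersurface of degree $e$, for instance a Fermat hypersurface with $p\nmid e$. By Theorem~\ref{T:Lefschetz} and duality, $h^l(Y,\cO_\prism,\fp)\leqslant1$ for $l\neq i$. Lemma~\ref{L:Euler} then gives
\[
h^i(Y,\cO_\prism^{\oplus r},\fp)=r\big(e^{i+1}+O(e^i)\big)\qquad(e\to\infty).
\]
So Theorem~\ref{T:main}(1) is asymptotically optimal in the middle degree. For $i\leqslant n$, the Segre embedding of $Y\times\PP^{n-i}$ has degree $\binom nie$, and the cohomology of $Y$ is a direct summand of its cohomology. So the exponent of $e$ is optimal in every degree.
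\end{remark}

\section{Local description of crystals along a divisor}

In this section and the next, we assume that $A$ is a prism over $A_q$, and we write $d=[p]_q$ for the resulting generator of $I$. We fix a smooth divisor $D\subset X$ and a crystal $\cF$ on $X$.

\begin{situation}\label{S:chart}
A \emph{chart} is an affine open $U=\Spf(R)$ of $X$ with \'etale coordinates $x_1,\dots,x_n$ such that $D\cap U$ is defined by $x_1$. We allow $x_1$ to be a unit. Charts cover $X$, and an affine open of a chart is a chart.

Let $P$ be the completely \'etale $A\langle x_1,\dots,x_n\rangle$-algebra lifting $R$, with the $\delta$-structure given by $\delta(x_i)=0$. Put $P_D=P/x_1$. Let $P(\bullet)$ and $P_D(\bullet)$ be the \v Cech nerves of $P$ in $(U/A)_\prism$ and of $P_D$ in $(D\cap U/A)_\prism$. They compute the cohomology of $\cF$ and of $\cF/I\cF$ \cite[Proposition 3.10]{Ti}. We write $x_{i,a}$ for the coordinate $x_i$ on the $a$-th factor, $0\leqslant a\leqslant k$, and we identify $x_{i,0}$ with $x_i$. By \cite[Lemma 4.2]{Ti},
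\[
P(k)=P[x_{i,a}]\Big\{\frac{x_{i,a}-x_i}{d}:1\leqslant i\leqslant n,\ 1\leqslant a\leqslant k\Big\}^\wedge.
\]
The same formula holds for $P_D(k)$, with $2\leqslant i\leqslant n$. Such prismatic envelopes are completely flat and commute with base change \cite[Proposition 3.13]{BS}.
\end{situation}

\subsection{A logarithmic site}\label{S:log}
Let $(X,D)_\prism$ be the category of pairs $(B,\cL)$, where $B$ is an object of $(X/A)_\prism$ which is completely flat over $A$, and $\cL=tB$ is a principal ideal such that
\begin{itemize}
\item $t$ is a nonzero divisor and $B/tB$ is completely flat over $A$;
\item $\delta(t)\in t^pB$;
\item the pullback of $\cO_X(-D)\to\cO_X$ to $\overline B$ is an isomorphism onto $t\overline B$.
\end{itemize}
These conditions do not depend on the generator $t$. The first implies that $t$ is a nonzero divisor in $\overline B$. Morphisms are the morphisms of $(X/A)_\prism$ whose ring map $B\to B'$ satisfies $\cL B'=\cL'$.

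If $B\to B'$ is a completely flat map of prisms, then $(B',\cL B')$ is again an object. Indeed, the cone of $t$ on $B'$ is complete and completely flat over $A$, hence concentrated in degree $0$ \cite[Proposition 1.5]{Ti}. We may therefore equip $(X,D)_\prism$ with the flat topology.

For $m\geqslant0$, let $\cL^m\cF$ be the presheaf $(B,\cL)\mapsto\cL^m\cF(B)$. By flat descent \cite[Proposition 1.9 and the proof of Lemma 3.12]{Ti}, it is a sheaf with no higher cohomology on any object. The same then holds for its quotients by $I\cL^m\cF$ and by $\cL^{m+1}\cF$. For an open $U\subset X$, put
\[
K_m(U)=R\Gamma\big((U,D\cap U)_\prism,\cL^m\cF\big),\qquad Q_m(U)=\mathrm{Cone}\big(K_{m+1}(U)\to K_m(U)\big).
\]
These complexes are derived complete and satisfy Zariski descent in $U$.

In Situation~\ref{S:chart}, the pair $(P,x_1P)$ is an object of $(U,D\cap U)_\prism$.

\begin{lemma}\label{L:product}
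The product of $(P,x_1P)$ with any object $(B,\cL)$ of $(U,D\cap U)_\prism$ exists, and it is a cover of $(B,\cL)$.
\end{lemma}

\begin{proof}
Lift the images of the $x_i$ in $\overline B$ to elements $b_i\in B$. The image of $x_1$ is a unit multiple of $t$, so we may take for $b_1$ a generator of $\cL$. Write $\delta(b_1)=\lambda b_1^p$. For an element $w$ of any $\delta$-$B$-algebra,
\begin{equation}\label{E:delta}
\delta(wb_1)=b_1^p\big(\lambda w^p+(1+p\lambda)\delta(w)\big).
\end{equation}
Give $B[w,y_2,\dots,y_n]$ the $\delta$-structure with $\delta(w)=-\lambda w^p/(1+p\lambda)$ and $\delta(y_i)=0$, and put
\[
B'=B[w,y_2,\dots,y_n]\Big\{\frac{w-1}{d},\frac{y_2-b_2}{d},\dots,\frac{y_n-b_n}{d}\Big\}^\wedge.
\]
This is a cover of $B$, by \cite[Lemma 3.2]{Ti} applied to affine space over $\overline B$.

By \eqref{E:delta}, the assignment $x_1\mapsto wb_1$, $x_i\mapsto y_i$ for $i\geqslant2$, defines a $\delta$-map $A[x_1,\dots,x_n]\to B'$. By \'etaleness it extends uniquely to a map $P\to B'$ lifting $R\to\overline{B'}$, and the extension is a $\delta$-map \cite[Lemma 2.18]{BS}. Since $w$ is a unit, $x_1B'=\cL B'$.

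Conversely, suppose that an object $(C,\cL_C)$ receives maps from $B$ and $P$. Both $x_1$ and $b_1$ generate $\cL_C$, so $x_1=w'b_1$ for a unique $w'\in C$. As $b_1$ is a nonzero divisor in $\overline C$, we have $w'\equiv1\bmod d$. By \eqref{E:delta}, the equation $\delta(x_1)=0$ forces $\delta(w')=-\lambda w'^p/(1+p\lambda)$. The universal property of the envelope now gives a unique map $B'\to C$ compatible with the maps from $B$ and $P$.
\end{proof}

Let $\Plog(\bullet)$ be the \v Cech nerve of $(P,x_1P)$. By the lemma, it computes the cohomology on $U$ of all the sheaves in \ref{S:log}. Taking $b_i=x_i$ and $\lambda=0$ in the proof, we get
\begin{equation}\label{E:lognerve}
\Plog(k)=P[w_a,x_{i,a}]\Big\{\frac{w_a-1}{d},\frac{x_{i,a}-x_i}{d}:2\leqslant i\leqslant n,\ 1\leqslant a\leqslant k\Big\}^\wedge,
\end{equation}
where $w_a=x_{1,a}/x_{1,0}$ and $\delta(w_a)=0$.

For any object $(B,\cL)$, the quotient $B/\cL$ is a complete and completely flat $\delta$-$A$-algebra. It is therefore an object of $(D/A)_\prism$, and $\cF(B)/\cL\cF(B)=\cF(B/\cL)$. This gives the commutative square on the left below, functorial in the open $U$. On a chart, it is computed by evaluating $\cF$ on the square on the right.
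\begin{equation}\label{E:square}
\begin{tikzcd}
R\Gamma(U,\cF)\ar[r]\ar[d]&K_0(U)\ar[d]&P(\bullet)\ar[r]\ar[d]&\Plog(\bullet)\ar[d]\\
R\Gamma(D\cap U,\cF)\ar[r]&Q_0(U)&P_D(\bullet)\ar[r]&\Plog(\bullet)/x_1
\end{tikzcd}
\end{equation}

\subsection{Divided power algebras}\label{S:PD}
We describe these four cosimplicial rings modulo $d$. Let $B$ be a bounded prism over $A$, let $a_1,\dots,a_s\in B$ satisfy $\delta(a_i)=0$, and let $E=B[y_1,\dots,y_s]\{(y_i-a_i)/d\}^\wedge$ with $\delta(y_i)=0$. Then $\overline E$ is the $p$-completed divided power polynomial algebra over $\overline B$ in the variables $(y_i-a_i)/d$. Moreover, if $z$ lies in the kernel of the augmentation $E\to B$, the $p$-th divided power of its class is the class of $-\delta(z)/(p-1)!$. This is \cite[Lemma 4.3, \S4.6 and Proposition 4.7]{Ti} for affine space, after base change along $A\langle T_1,\dots,T_s\rangle\to B$, $T_i\mapsto a_i$. In particular, a $\delta$-map between two such envelopes which respects the augmentations induces a divided power homomorphism modulo $d$.

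Let $S$ be a $p$-adically complete ring and $W$ a finite free $S$-module. Let $W(k)\cong W^{\oplus k}$ be the module generated by symbols $z^{ab}$, for $z\in W$ and $0\leqslant a,b\leqslant k$, which are linear in $z$ and satisfy $z^{ab}+z^{bc}=z^{ac}$. Let $S_W(k)$ be the $p$-completed divided power algebra of $W(k)$. These rings form a cosimplicial $S$-algebra.

In Situation~\ref{S:chart}, consider the classes modulo $d$ of
\[
z_i^{ab}=\frac{x_{i,b}-x_{i,a}}{d},\qquad \zeta^{ab}=\frac{x_{1,b}/x_{1,a}-1}{d}.
\]
Both satisfy the additivity relation modulo $d$, and $z_1^{ab}\equiv x_1\zeta^{ab}$ in $\Plog(k)/d$. So the right square of \eqref{E:square}, reduced modulo $d$, is the square of rings $S_W(\bullet)$ attached to the pairs
\begin{equation}\label{E:pairs}
\begin{tikzcd}
\big(R,\ \langle z_1,z_2,\dots,z_n\rangle\big)\ar[r,"z_1\mapsto x_1\zeta"]\ar[d,"z_1\mapsto0"']&\big(R,\ \langle\zeta,z_2,\dots,z_n\rangle\big)\ar[d]\\
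\big(R/x_1,\ \langle z_2,\dots,z_n\rangle\big)\ar[r]&\big(R/x_1,\ \langle\zeta,z_2,\dots,z_n\rangle\big).
\end{tikzcd}
\end{equation}
Here brackets denote free modules, and the remaining basis vectors are sent to themselves.

The next lemma is a form of \cite[Theorem 4.14]{Ti}, which follows the method of \cite{BD}. We give the short proof because we need its functoriality.

\begin{lemma}\label{L:filtration}
Let $M(\bullet)$ be a cosimplicial $S_W(\bullet)$-module whose linearized transition maps are isomorphisms, with $M=M(0)$ finite projective over $S$. Then $\Tot M(\bullet)$ has a finite filtration with graded pieces $M\otimes_S\wedge^iW[-i]$. The filtration and these identifications are functorial in $(S,W,M(\bullet))$.
\end{lemma}

\begin{proof}
Adjoin to $[k]=\{0,\dots,k\}$ a last vertex $\infty$. Then $S_W(k+1)$ is a completed divided power polynomial algebra over $S_W(k)$. Its relative divided power de Rham complex is $S_W(k+1)\otimes_S\wedge^\bullet W$, where the differential sends $z^{a\infty}$ to $1\otimes z$ for every $a\in[k]$. This complex is cosimplicial in $k$, and it resolves $S_W(k)$ by the Poincar\'e lemma.

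Tensoring with $M(k)$ gives a resolution of $M(\bullet)$ with terms $M(\bullet+1)\otimes_S\wedge^iW$. The cosimplicial module $M(\bullet+1)$ is augmented by the value $M$ at the vertex $\infty$, and it has an extra degeneracy. So its totalization is $M$. The stupid filtration of the resolution has the required properties.
\end{proof}

\begin{proposition}\label{P:relative}
There is a distinguished triangle $K_1(X)\to R\Gamma(X,\cF)\to R\Gamma(D,\cF)\to$.
\end{proposition}

\begin{proof}
We show that the left square of \eqref{E:square} is homotopy cartesian. By Zariski descent and derived Nakayama, we may work on a chart and modulo $d$. By Lemma~\ref{L:filtration}, it suffices to treat the square obtained from \eqref{E:pairs} by taking $i$-th exterior powers and tensoring with the projective $R$-module $\cF(P)/d$.

Decompose the exterior powers according to their monomial bases. A monomial in $z_2,\dots,z_n$ contributes the first square below, and a monomial involving $z_1$ or $\zeta$ contributes the second:
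\[
\begin{tikzcd}
R\ar[r,equal]\ar[d]&R\ar[d]&&R\ar[r,"x_1"]\ar[d]&R\ar[d]\\
R/x_1\ar[r,equal]&R/x_1&&0\ar[r]&R/x_1.
\end{tikzcd}
\]
Both are homotopy cartesian, since $x_1$ is a nonzero divisor in $R$.
\end{proof}

\begin{proposition}\label{P:Serre}
The complex $K_m(X)$ is perfect over $A$ for every $m\geqslant0$. If $D$ is ample and $\fp$ is any prime of $A$, then $h^i(K_m(X),\fp)=0$ for all $i<n$ and all sufficiently large $m$.
\end{proposition}

\begin{proof}
Let $\cK$ be the complex of $\cO_X$-modules $U\mapsto K_0(U)\otimes^L_A\overline A$. On a chart, Lemma~\ref{L:filtration} gives it a finite filtration whose graded pieces are finite projective modules placed in degrees $0,\dots,n$. This filtration is compatible with restriction to smaller charts. So $\cK$ is a perfect complex on $X$ of tor-amplitude $[0,n]$.

By the definition of the site, $\cL/I\cL$ is the pullback of $\cO_X(-D)$. Hence
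\[
K_m(X)\otimes^L_A\overline A\cong R\Gamma\big(X_{\mathrm{Zar}},\cK\otimes\cO_X(-mD)\big).
\]
The right side is perfect over $\overline A$ and commutes with passage to the fibres, because $X$ is proper and smooth. As $K_m(X)$ is derived complete, it is perfect over $A$.

Choose a maximal ideal $\fm\supset\fp$, and let $\cK_\fm$ be the derived restriction of $\cK$ to $X_\fm$. By Serre duality, $H^i(K_m(X)\otimes^L_A\kappa(\fm))$ is dual to
\[
H^{n-i}\big(X_\fm,\cK_\fm^\vee\otimes\Omega^n_{X_\fm}(mD)\big).
\]
The bounded complex $\cK_\fm^\vee$ has coherent cohomology in degrees $\leqslant0$. By Serre's vanishing theorem, this group is zero for $i<n$ and $m\gg0$. The assertion at $\fp$ follows by semicontinuity.
\end{proof}

\section{Residues and the Lefschetz Theorem}

It remains to compare $K_1(X)$ with $K_m(X)$, that is, to control the complexes $Q_m$. We begin with the origin in the affine line over $A_q$.

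\subsection{The basic complex}
Put
\[
H=A_q[w]\Big\{\frac{w-1}{d}\Big\}^\wedge,\qquad\delta(w)=0.
\]
On bounded prisms $B$ over $A_q$, it represents the group of elements $w\in1+dB$ with $\delta(w)=0$. So $G=\Spf(H)$ is a commutative group over $\Spf(A_q)$, and $w$ is a character of $G$. Let $C_m^\bullet$ be the cosimplicial module of cochains of $G$ with values in the character $w^m$. Thus $C_m^k=H^{\widehat\otimes k}$. Put $C_m=\Tot C_m^\bullet$.

For the affine line over $A_q$, formula \eqref{E:lognerve} identifies $\Plog(\bullet)/x_1$ with the nerve $H^{\widehat\otimes\bullet}$ of $G$, by means of the ratios $x_{1,a}/x_{1,a-1}$. It identifies $x_1^m\Plog(\bullet)/x_1^{m+1}\Plog(\bullet)$ with $C_m^\bullet$.

\begin{lemma}\label{L:residue}
For $m\geqslant1$, the complex $C_m$ is isomorphic to $[A_q\xrightarrow{c}A_q]$, placed in degrees $0$ and $1$, for some divisor $c$ of $[pm]_q$.
\end{lemma}

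\begin{proof}
By Lemma~\ref{L:filtration}, the reduction of $C_m$ modulo $d$ has a filtration with graded pieces $A_q/d$ and $A_q/d\,[-1]$. Since $C_m$ is derived complete and $A_q$ is local, $C_m$ has the stated form for some $c\in A_q$.

The element $q^p$ lies in $1+dA_q$ and satisfies $\delta(q^p)=0$, so it is a point $g\in G(A_q)$. A central element acts trivially on group cohomology, by the usual homotopy which inserts $g$ into the arguments of a cochain. As $g$ acts on the coefficients by $q^{pm}$, the module $H^1(C_m)=A_q/c$ is killed by $q^{pm}-1$. Hence $c$ divides $(q-1)[pm]_q$.

As $A_q$ is factorial and $q-1$ is prime, it remains to see that $c$ is nonzero modulo $q-1$. The terms of $C_m^\bullet$ are flat over $A_q$. So the kernel of $c$ on $A_q/(q-1)=\ZZ_p$ is isomorphic to
\[
\{a\in\ZZ_p:\ a(w^m-1)=0\text{ in }H/(q-1)\}.
\]
Give $\ZZ_p[\epsilon]/(\epsilon^2)$ the Frobenius lift $\phi(\epsilon)=p\epsilon$. It is a bounded prism over $A_q$ via $q\mapsto1$, and $\phi(1+p\epsilon)=(1+p\epsilon)^p$. Hence there is a map $H/(q-1)\to\ZZ_p[\epsilon]/(\epsilon^2)$ sending $w$ to $1+p\epsilon$. It sends $a(w^m-1)$ to $apm\epsilon$. So the kernel is zero.
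\end{proof}

\begin{proposition}\label{P:residue}
For $m\geqslant1$, we have $Q_m(X)\otimes_AA[1/[pm]_q]=0$.
\end{proposition}

\begin{proof}
The formal scheme $X$ is separated and is covered by finitely many charts. By Zariski descent, it suffices to prove the assertion for $Q_m(U)$, with $U$ a chart.

The bottom map of \eqref{E:square} and the ratios $x_{1,a}/x_{1,a-1}$ define a map of cosimplicial rings
\[
P_D(\bullet)\widehat\otimes_{A_q}H^{\widehat\otimes\bullet}\to\Plog(\bullet)/x_1.
\]
It is an isomorphism, by \eqref{E:lognerve} and base change for prismatic envelopes. By the crystal property, the value of $\cF$ on the target is the base change of $\cF(P_D(\bullet))$. Thus $Q_m(U)$ is the totalization of the diagonal of the bicosimplicial module
\[
(k,l)\mapsto\cF(P_D(k))\widehat\otimes_{A_q}C_m^l.
\]
By the Eilenberg--Zilber theorem, we may totalize first in $l$ and then in $k$.

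Fix $k$ and put $M=\cF(P_D(k))$. The natural map $M\otimes^L_{A_q}C_m\to\Tot(M\widehat\otimes_{A_q}C_m^\bullet)$ is an isomorphism. Indeed, both sides are derived complete, so we may reduce modulo $(p,q-1)$ in the derived sense. The claim then says that tensoring with a bounded complex of $\mathbb F_p$-vector spaces commutes with totalizing a cosimplicial vector space. Since $C_m$ is perfect, totalizing in $k$ gives
\[
Q_m(U)\cong R\Gamma(D\cap U,\cF)\otimes^L_{A_q}C_m.
\]
By Lemma~\ref{L:residue}, this vanishes after inverting $[pm]_q$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{T:Lefschetz}}\label{S:end}
By \ref{S:covers}(2) and Lemma~\ref{L:surjective}, we may assume that $A$ is a prism over $A_q$. Write $m=p^vm'$ with $p\nmid m'$. Then
\[
[pm]_q=d\,\phi(d)\cdots\phi^v(d)\cdot\phi^{v+1}([m']_q),
\]
and the last factor is a unit. Since $\fp$ is not resonant, it contains none of the elements $[pm]_q$ with $m\geqslant1$. By Proposition~\ref{P:residue},
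\[
K_m(X)\otimes^L_A\kappa(\fp)\xrightarrow{\sim}K_1(X)\otimes^L_A\kappa(\fp)\qquad\text{for all }m\geqslant1.
\]
By Proposition~\ref{P:Serre}, the left side has no cohomology in degrees $<n$ when $m$ is large. The theorem now follows from the triangle of Proposition~\ref{P:relative}. \qed

\section{Resonant Primes and Non-projective Formal Schemes}

We return to an arbitrary bounded prism $(A,I)$.

\subsection{Proof of Theorem~\ref{T:main}(2)}\label{S:resonant}
By Lemma~\ref{L:duality}, we may assume $0\leqslant i\leqslant n$. For $a\geqslant1$, let $\cE_a$ be the sheaf on $(X/A)_\prism$ whose value on $B$ is the pullback of $\cO_X(a)$ to $\overline B$. The $a$-th powers of the homogeneous coordinates give an exact sequence
\begin{equation}\label{E:modification}
0\to\cF_a\to\cO_\prism^{\oplus(N+1)}\to\cE_a\to0.
\end{equation}
The $B$-module $\cE_a(B)$ is perfect of projective dimension at most one, and it commutes with derived base change in $B$. So $\cF_a$ is a crystal of rank $N+1$.

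For a crystal of perfect complexes $\cE$, let $\phi^*\cE$ be the crystal $B\mapsto\cE(B)\otimes^L_{B,\phi}B$. Let $j$ be the least integer with $\phi^j(I)\subset\fp$. We show that $h^i(X,\phi^{j*}\cF_a,\fp)$ tends to infinity with $a$. By \eqref{E:modification}, the complexes $R\Gamma(X,\phi^{l*}\cE_a)$ are perfect for all $l\geqslant0$, and
\begin{equation}\label{E:lower}
h^i(X,\phi^{j*}\cF_a,\fp)\geqslant h^{i-1}(X,\phi^{j*}\cE_a,\fp)-(N+1)\,h^{i-1}(X,\cO_\prism,\fp).
\end{equation}

We claim that the Frobenius map
\begin{equation}\label{E:Frobenius}
R\Gamma(X,\phi^{l*}\cE_a)\otimes^L_{A,\phi}A\to R\Gamma(X,\phi^{(l+1)*}\cE_a)
\end{equation}
is an isomorphism after inverting $I$. The source is perfect, so we may use the completed tensor product. By Zariski descent, it suffices to prove the completed statement on an affine open $U$ where $\cO_X(a)$ is trivial. There $\phi^{l*}\cE_a$ is the tensor product of $\cO_\prism$ with a perfect complex of $A$-modules. So the claim follows from the fact that
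\[
R\Gamma(U,\cO_\prism)\widehat\otimes^L_{A,\phi}A\to R\Gamma(U,\cO_\prism)
\]
is an isomorphism after inverting $I$ \cite[Theorem 1.8(6)]{BS}.

Let $\fp_l$ be the preimage of $\fp$ under $\phi^l$. It does not contain $I$ for $l<j$, while $\fp_j\supset I$. Applying \eqref{E:Frobenius} successively at $\fp_0,\dots,\fp_{j-1}$, we obtain
\[
h^{i-1}(X,\phi^{j*}\cE_a,\fp)=h^{i-1}(X,\cE_a,\fp_j).
\]

Choose a maximal ideal $\fm\supset\fp_j$, and put $s_l(a)=\dim H^0(X_\fm,\Omega^l(a))$. By the Hodge--Tate comparison, the $\overline A$-complex $R\Gamma(X,\cE_a)$ has a finite filtration with graded pieces
\[
R\Gamma(X_{\mathrm{Zar}},\Omega^l_X(a))\{-l\}[-l],\qquad0\leqslant l\leqslant n.
\]
For $a\gg0$, Serre's vanishing theorem shows that the $l$-th piece, localized at $\fm$, is free of rank $s_l(a)$ and placed in degree $l$. Hence
\[
R\Gamma(X,\cE_a)_\fm\cong\bigoplus_{l=0}^n\overline A_\fm^{\,\oplus s_l(a)}[-l].
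\]
The complex $\overline A\otimes^L_A\kappa(\fp_j)$ has one-dimensional cohomology in degrees $-1$ and $0$. Therefore $h^{i-1}(X,\cE_a,\fp_j)\geqslant s_i(a)$. This tends to infinity because $n\geqslant1$, and we conclude by \eqref{E:lower}. \qed

\medskip
Theorem~\ref{T:main} holds over every bounded prism. By a suitable base change, it can therefore be applied to formal schemes which carry no ample line bundle.

\begin{theorem}\label{T:proper}
Let $X$ be a proper smooth formal scheme of relative dimension $n$ over $\overline A$, and let $\fp$ be a prime of $A$. Assume one of the following:
\begin{enumerate}
\item $\fp$ is contained in the kernel of a map of prisms $(A,I)\to(W(k),(p))$, with $k$ a perfect field;
\item $\fp$ is contained in the kernel of a map $x\colon A\to V$ as in Lemma~\ref{L:Witt}, and the fibre of $X$ over the residue field of $V$ is projective.
\end{enumerate}
Then there is a constant $C$ such that $h^i(X,\cF,\fp)\leqslant C\rk(\cF)$ for all $i$ and all crystals $\cF$ on $X$.
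\end{theorem}

\begin{proof}
By semicontinuity, we may assume that $\fp$ is the kernel in question.

(1) By base change, we may assume that $A=W(k)$ with $k$ algebraically closed, that $\fp=0$, and that $X$ is connected. By de Jong's theorem \cite{dJ}, there is a generically finite surjection $Y\to X$ with $Y$ smooth, connected and projective. By the crystalline comparison \cite[Theorem 1.8(1)]{BS}, the map
\[
H^{2n}(X,\cO_\prism)[1/p]\to H^{2n}(Y,\cO_\prism)[1/p]
\]
is a Frobenius twist of the pullback on top crystalline cohomology, so it is injective. Pullback respects cup products. By the perfect pairing of Lemma~\ref{L:duality}, the map $H^i(X,\cF)[1/p]\to H^i(Y,\cF)[1/p]$ is therefore injective for every $\cF$. The zero ideal of $W(k)$ is not resonant, so Theorem~\ref{T:main}(1) applies to $Y$.

(2) By Lemma~\ref{L:Witt} and base change, we may replace $A$ by $W(V)$, and $\fp$ by the kernel of $W(V)\to V$, which is not resonant. Now $\overline A$ is a local ring whose maximal ideal contains $p$ and consists of nilpotent elements. It is thus a filtered union of artinian local subrings. The proper smooth scheme $X$ descends to a proper smooth scheme $X'$ over one of them, and the closed fibre of $X'$ is projective.

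The obstructions to lifting a line bundle through the finitely many infinitesimal thickenings of this fibre lie in groups killed by $p$. So some $p$-power of an ample line bundle lifts to $X'$. Hence $X'$ and $X$ are projective, and Theorem~\ref{T:main}(1) applies. The projective embedding does not depend on $\cF$.
\end{proof}

\begin{corollary}\label{C:proper}
Let $X$ be a proper smooth formal scheme of relative dimension $n$ over $\overline A$.
\begin{enumerate}
\item If $A$ is a domain, there is a constant $C$ such that $\rk_AH^i(X,\cF)\leqslant C\rk(\cF)$ for all $i$ and all crystals $\cF$.
\item If $A$ is noetherian and all closed fibres of $X$ are projective, then the conclusion of Theorem~\ref{T:proper} holds at every non-resonant prime which does not contain $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{T:proper}(1) to $\fp=0$ and any map as in \ref{S:covers}(3). For (2), choose a maximal ideal $\fm\supset\fp$. Take for $V$ the completion of a discrete valuation ring dominating the noetherian local domain $(A/\fp)_\fm$, and apply Theorem~\ref{T:proper}(2).
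\end{proof}

\begin{remark}
Let $A=W(k)[[u]]$ be a Breuil--Kisin prism, and suppose that the special fibre of $X$ is projective, which is automatic for $n\leqslant2$. Then Corollary~\ref{C:proper} covers all non-resonant primes except $(p)$. At that prime our proof needs an ample divisor on $X$ itself. We leave open whether a linear bound holds there when $X$ is not algebraizable.
\end{remark}

\end{document}
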